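\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\VR}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cN}{\overline{\mathcal{N}}}
\newcommand{\Hom}{\widetilde{\mathrm{H}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\UW}{UW}
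\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\KW}{KW}
\DeclareMathOperator{\ts}{E}
\DeclareMathOperator{\cdef}{cdef}

\begin{document}

\title{Width Bounds for Persistence from One Covering Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balitskiy, Coskunuzer and M\'emoli that widths bound the lifespans of Vietoris--Rips and \v{C}ech homology classes. The proof rests on one explicit homotopy in barycentric coordinates. It uses neither the nerve theorem nor filling radii.

For Vietoris--Rips filtrations we obtain their Urysohn width bound for every compact metric space. For \v{C}ech filtrations we obtain their treewidth, Alexandrov and Kolmogorov bounds in every Hilbert space. The \v{C}ech bounds were stated for all Banach spaces, and we show that they are false in that generality. The same proof gives a corrected form, in which the birth time of a class of degree $k\ge2$ is multiplied by $2k/(k+1)$. For the treewidth and Kolmogorov bounds this factor is optimal.
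\end{abstract}

\tableofcontents

\section{Introduction}

Persistent homology describes a space by following its homology classes across scales. In applications, a class that survives for long is taken to be a large feature of the space. Balitskiy, Coskunuzer and M\'emoli~\cite{BCM25} turned this reading into a theorem: a class of degree $k$ cannot live long when the relevant neighborhood of the space is close to a complex without $k$-cycles. In this paper we prove their theorem directly on the simplicial complexes.

\subsection{Lifespans (in a nutshell)}

Let $\Delta_\bullet=(\Delta_r)_{r>0}$ be a nested family of simplicial complexes. Homology is reduced, with coefficients in a fixed field. The \emph{spectrum} $\Spec_k(\Delta_\bullet)$ consists of all nonzero classes $\omega\in\Hom_k(\Delta_s)$, for all $s>0$. The \emph{birth time} $b_\omega$ is the infimum of the $r\le s$ for which $\omega$ comes from $\Hom_k(\Delta_r)$. The \emph{death time} $d_\omega$ is the supremum of the $t\ge s$ for which its image in $\Hom_k(\Delta_t)$ is nonzero. The \emph{lifespan} is $d_\omega-b_\omega$.

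We study the Vietoris--Rips (VR) filtration $\VR_\bullet(\X)$ of a compact metric space $\X$, and the \v{C}ech filtration $\C_\bullet(\X\subset\Y)$ of a compact subset of a real Banach space $\Y$.

\subsection{Widths and Main Results}

The main theorem of~\cite{BCM25} has a VR form and a \v{C}ech form. (We quote statements and numbering from the arXiv version.) Below, $\cN_r(\X\subset W)$ is the closed $r$-neighborhood of $\X$ in $W$, and $\ts(\X)$ is the tight span. The widths are defined in Section~\ref{sec:widths}.

\begin{thm}[VR Lifespans via Urysohn Width]\label{thm:vr}
For every compact metric space $\X$, every $k\ge1$ and every $\omega\in\Spec_k(\VR_\bullet(\X))$,
\[
d_\omega-b_\omega\le \UW_{k-1}\big(\cN_{b_\omega/2}(\X\subset\ts(\X))\big).
\]
\end{thm}

Widths increase with the set. So this contains both inequalities of \cite[Corollary~3.18]{BCM25}, which use the larger sets $\cN_{b_\omega}(\X\subset\ts(\X))$ and $\ts(\X)$.

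For the \v{C}ech form, put
\[
\lambda=\begin{cases}1&\text{if $\Y$ is a Hilbert space or $k\le1$,}\\[2pt] \dfrac{2k}{k+1}&\text{otherwise.}\end{cases}
\]

\begin{thm}[\v{C}ech Lifespans via Widths]\label{thm:cech}
Let $\X$ be compact in a Banach space $\Y$, let $k\ge0$, and let $\omega\in\Spec_k(\C_\bullet(\X\subset\Y))$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $d_\omega\le\lambda b_\omega+\TW_k\big(\cN_{\lambda b_\omega}(\X\subset\cconv(\X))\subset\Y\big)$, and for $k\ge1$ the same holds with $\AW_{k-1}$ in place of $\TW_k$;
\item $d_\omega\le\lambda b_\omega+\KW_k(\X\subset\Y)$;
\item $d_\omega\le(\lambda+C)\,b_\omega+\TW_k^C(\X\subset\Y)$ for every $C\ge0$.
\end{enumerate}
\end{thm}

When $\lambda=1$, these are Corollaries 3.12, 3.14, 3.29 and (after division by $b_\omega\ge1$) 3.24 of~\cite{BCM25}. That paper asserts them with $\lambda=1$ in every Banach space. We do not prove that assertion, because it is false.

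\begin{prop}[Sharpness]\label{prop:sharp}
For each $k\ge2$, the factor $2k/(k+1)$ cannot be lowered in the treewidth bound of \textup{(1)} or in \textup{(2)}. With $\lambda=1$, bound \textup{(3)} fails for each $k\ge2$, and the Alexandrov bound fails for each $k\ge3$.
\end{prop}

The smallest of our examples consists of the six coplanar points $\pm(2,-1,-1)$, $\pm(-1,2,-1)$, $\pm(-1,-1,2)$ in $(\R^3,\ell^\infty)$. Here $\KW_2=0$, yet $\C_r$ is an octahedral $2$-sphere for $\frac32<r\le2$. In Section~\ref{sec:ext} we also prove, and correct, the \v{C}ech extinction bound of~\cite{BCM25}.

\medskip
\noindent\textbf{Cores.} A width supplies a map $f$ from a neighborhood of $\X$ to a \emph{core}, a complex without $k$-cycles. The proof in~\cite{BCM25} replaces complexes by neighborhoods and slides a cycle along $f$ in an ambient space. We instead push the \emph{balls} forward by $f$. Their images overlap only when their centers are close. A partition of unity on these images therefore leads from the core straight into a later complex of the filtration.

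\subsection{Related Work}

Gromov~\cite{Gro83} bounded the filling radius of a manifold by its Urysohn width. Lim, M\'emoli and Okutan~\cite{LMO24} identified VR complexes with neighborhoods in injective spaces, which ties filling radii to persistence. Adams and Coskunuzer~\cite{AC22} bounded death-to-birth ratios in graphs by a width of the class. The bounds above, and the notions of treewidth and robust treewidth, are due to~\cite{BCM25}, and we know of no other proof of them.

The proof of the VR bound in~\cite{BCM25} combines six ingredients:
\begin{itemize}[noitemsep]
\item the persistent nerve theorem, in the form given in~\cite{LMO24};
\item a formula for the lifespan as a limit of filling radii;
\item a comparison of absolute and relative filling radii (Lemma~3.15);
\item Gromov's mapping cylinder inequality (Theorem~3.3);
\item a deformation of neighborhoods into the tight span (Theorem~3.17);
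\item a continuity theorem for the Urysohn width.
\end{itemize}
The \v{C}ech bounds need a second chain of results (Theorems 3.10, 3.11, 3.23 and Lemma~A.3). Here the two short lemmas of Section~\ref{sec:lemmas} serve both filtrations. Beyond textbook facts, we quote only that the tight span is compact and injective.

Our tools are classical. The map to a nerve defined by a partition of unity is Alexandrov's~\cite{Ale28}, and hypothesis (a) of Lemma~\ref{lem:cover} is the covering condition of Knaster, Kuratowski and Mazurkiewicz~\cite{KKM29}. That lemma can be seen as the elementary half of the nerve theorem, with no assumption of contractible intersections. Mapping a barycentric subdivision to common points of convex sets, and thickening closed sets to open ones, are both steps in the proof of the nerve theorem for convex covers by Bauer, Kerber, Roll and Rolle~\cite{BKRR23}. What we add is the application to the images of balls in the core.

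The obstacle in Banach spaces is also classical. Klee~\cite{Kle60} and Garkavi~\cite{Gar64} showed that, in dimension at least three, only inner product spaces always admit circumcenters in the convex hull. Wang and Zhou~\cite{WZ} show with three balls in $(\R^3,\ell^\infty)$ that restricting to a subspace can change a nerve. The ratio $k/(k+1)$ is Bohnenblust's constant~\cite{Boh38}. Our examples use cross-polytopal spheres and maximal simplices, familiar devices in the study of VR complexes~\cite{Ada13,AV24}.

\section{Background}

All maps are continuous. Open and closed balls are written $B_r(x)$ and $\overline B_r(x)$.

\subsection{Filtrations}

The simplices of $\VR_r(\X)$ are the finite subsets of $\X$ of diameter less than $r$. The simplices of $\C_r(\X\subset\Y)$ are the finite subsets of $\X$ that lie in an open $r$-ball of $\Y$. A point of a complex is a probability vector $\mu=(\mu_v)$ whose support is a simplex. We use the following criterion.

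\begin{quote}
$(\star)$\quad Let $\omega\in\Spec_k(\Delta_\bullet)$ and $b_\omega<r\le t$. Suppose that $\Hom_k(K)\to\Hom_k(\Delta_t)$ is zero for every finite subcomplex $K\subset\Delta_r$ with $\dim K\le k$. Then $d_\omega\le t$.
\end{quote}

Indeed, $\omega$ is represented by a simplicial cycle lying in $\Delta_r$, and we can take $K$ to be its support. Also $b_\omega<d_\omega$ in both filtrations, since cycles are finite and simplices are defined by strict inequalities.

\subsection{Tight Spans}

The tight span $\ts(\X)$ is a compact injective metric space containing $\X$~\cite{Isb64,Lan13}. \emph{Injective} means that a $1$-Lipschitz map into it, defined on a subset of any metric space, has a $1$-Lipschitz extension to the whole space. Let $L^\infty(\X)$ be the space of bounded functions on $\X$ with the supremum norm. The map $x\mapsto\dd(\cdot,x)$ embeds $\X$ isometrically in it, so there is a $1$-Lipschitz map
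\[
\pi:L^\infty(\X)\to\ts(\X)\qquad\text{with}\qquad\pi(\dd(\cdot,x))=x\quad(x\in\X).
\]

\subsection{Widths}\label{sec:widths}

\begin{defn}[Core]
A \emph{$k$-core} is a finite simplicial complex $P$ with $\dim P\le k$ and $\Hom_k(P)=0$. Every finite complex of dimension less than $k$ is a $k$-core.
\end{defn}

\begin{defn}[Widths]
Let $Z$ be a compact metric space, contained in $\Y$ in all items but the first.
\begin{itemize}
\item The \emph{Urysohn width} $\UW_k(Z)$ is the infimum of $\sup_p\diam f^{-1}(p)$ over maps $f$ from $Z$ to finite complexes of dimension at most $k$.
\item The \emph{Alexandrov width} $\AW_k(Z\subset\Y)$ is the infimum of $\max_{z\in Z}\|f(z)-z\|$ over maps $f$ from $Z$ to finite complexes $P\subset\Y$ of dimension at most $k$.
\item The \emph{treewidth} $\TW_k(Z\subset\Y)$ is the same infimum over maps to $k$-cores $P\subset\Y$. Thus $\TW_k\le\AW_{k-1}$.
\item The \emph{robust treewidth} $\TW_k^C(Z\subset\Y)$ is the same infimum over retractions $f:\Y\to P$ onto finite complexes of dimension at most $k$ that are \emph{$C$-robust}:
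\[
\|f(y)-y\|\le\max_{v\in\sigma}\|f(v)-v\|+C\rad(\sigma\subset\Y)
\]
for all finite $\sigma\subset\Y$ and all $y\in\conv(\sigma)$, where $\rad$ is the circumradius. Such a $P$ is contractible, hence a $k$-core.
\item The \emph{Kolmogorov width} $\KW_k(Z\subset\Y)$ is the infimum of $\max_{z\in Z}\dist(z,\Pi)$ over affine subspaces $\Pi\subset\Y$ of dimension at most $k$.
\end{itemize}
\end{defn}

In~\cite{BCM25} the maps defining $\AW$ and $\TW$ are onto $P$. Dropping this condition can only lower these widths, so our upper bounds imply those with the original definitions. Our counterexamples work with either definition.

\section{Bounding Lifespans via Widths}

\subsection{Two Lemmas}\label{sec:lemmas}

\begin{lem}[Covering Lemma]\label{lem:cover}
Let $L$ be a simplicial complex, $V$ a finite set of its vertices, and $K\subset L$ a subcomplex with vertices in $V$. Let $g:K\to P$ be a map to a metric space, and let $(O_v)_{v\in V}$ be open subsets of $P$ with union $O$. Suppose that
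\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item for each $\mu\in K$, some $v\in\supp\mu$ has $g(\mu)\in O_v$;
\item for each $p\in O$, the set $\{v:p\in O_v\}$ is a simplex of $L$.
\end{enumerate}
Then the inclusion $K\hookrightarrow L$ is homotopic to $h\circ g$ for some map $h:O\to L$. If $P$ is a $k$-core, the inclusion is zero on $\Hom_k$.
\end{lem}

\begin{proof}
Choose maps $\phi_v:P\to[0,1]$ with $\{\phi_v>0\}=O_v$. For a nonzero nonnegative vector $(a_v)_{v\in V}$, write $[a_v]$ for its rescaling to total mass one. Put
\[
h(p)=\big[\phi_v(p)\big],\qquad m(\mu)=\big[\mu_v\,\phi_v(g(\mu))\big].
\]
By (b), $h$ maps $O$ into $L$. By (a), $m$ is defined on all of $K$. The support of $m(\mu)$ lies in that of $\mu$ and in that of $h(g(\mu))$. So the segments from $\mu$ to $m(\mu)$ and from $m(\mu)$ to $h(g(\mu))$ lie in $L$. They form the homotopy.

Now let $P$ be a $k$-core. The compact set $g(K)$ lies in a subcomplex $Q\subset O$ of a fine subdivision of $P$. There are no $(k+1)$-simplices, so $\Hom_k(Q)$ injects into $\Hom_k(P)=0$. Hence $h\circ g$ is zero on $\Hom_k$.
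\end{proof}

The second lemma passes from the birth time to a slightly later time.

\begin{lem}[Extension Lemma]\label{lem:ext}
Let $\X$ be a closed subset of a compact metric space $W$, and write $Z_r=\cN_r(\X\subset W)$. Let $a\ge0$, and let $f:Z_a\to P$ be a map to a finite complex. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item all fibers of $f$ have diameter less than $w$, or
\item $W,P\subset\Y$ and $\|f(z)-z\|<w$ for all $z$.
\end{enumerate}
Then for all $r>a$ close enough to $a$, the map $f$ extends to $Z_r$ with the same property.
\end{lem}

\begin{proof}
The complex $P$ is a retract of an open subset of a Euclidean space \cite[Corollary~A.10]{Hat02}. By Tietze's theorem, $f$ therefore extends to a neighborhood of $Z_a$. By compactness, this neighborhood contains $Z_r$ for $r$ near $a$. The violations of (i) and (ii) form the compact sets
\[
\{(z,z')\in Z_r\times Z_r: f(z)=f(z'),\ \dd(z,z')\ge w\},\qquad\{z\in Z_r:\|f(z)-z\|\ge w\}.
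\]
As $r\downarrow a$, the relevant set decreases to the empty set, so it is empty for $r$ near $a$.
\end{proof}

\subsection{Bounds for Vietoris--Rips Lifespans via Urysohn Width}\label{sec:vr}

\begin{proof}[Proof of Theorem~\ref{thm:vr}]
Write $Z_r=\cN_r(\X\subset\ts(\X))$ and take $w>\UW_{k-1}(Z_{b_\omega/2})$. By Lemma~\ref{lem:ext}, for $r$ slightly larger than $b_\omega/2$ there is a map $f:Z_r\to P$ to a finite complex with $\dim P<k$, whose fibers have diameter less than $w$. Let $K\subset\VR_{2r}(\X)$ be a finite subcomplex with vertex set $V$.

\emph{Map $K$ into the balls.} For a simplex $\sigma$ of $K$, put $c_\sigma=\dist(\cdot,\sigma)+r\in L^\infty(\X)$. Since $\diam\sigma<2r$, we have $\|c_\sigma-\dd(\cdot,v)\|_\infty\le r$ for every $v\in\sigma$. Send the barycenter of $\sigma$ to $c_\sigma$, extend affinely over the barycentric subdivision, and compose with $\pi$. This defines $\alpha:K\to\ts(\X)$. Each $\mu\in K$ lies in a simplex of the subdivision given by a chain $\sigma_0\subset\dots\subset\sigma_n=\supp\mu$. Balls in $L^\infty(\X)$ are convex, so $\alpha(\mu)\in\overline B_r(v)\subset Z_r$ for any $v\in\sigma_0$.

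\emph{Push the balls into the core.} The sets $F_v=f(\overline B_r(v))$, $v\in V$, are compact. If $F_u$ meets $F_v$, then one fiber of $f$ meets both balls, so $\dd(u,v)<2r+w$. Enlarge the $F_v$ to open sets $O_v\subset P$ so that disjoint pairs stay disjoint.

Lemma~\ref{lem:cover} now applies with $g=f\circ\alpha$ and $L=\VR_{2r+w}(\X)$: the first step gives (a) and the second gives (b). By $(\star)$, $d_\omega\le2r+w$. Let $r\downarrow b_\omega/2$, and then let $w$ decrease to the width.
\end{proof}

\subsection{Bounds for \v{C}ech Lifespans}\label{sec:cech}

Here the role of $\alpha$ is played by the center of mass $\bar\mu=\sum_v\mu_v\,v\in\conv(\X)$.

\begin{lem}[Center of Mass]\label{lem:mass}
If $\mu\in\C_r(\X\subset\Y)$ has at most $k+1$ points in its support, then $\|\bar\mu-v\|<\lambda r$ for some $v\in\supp\mu$.
\end{lem}

\begin{proof}
Let $\supp\mu\subset B_r(y)$. In a Hilbert space,
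\[
\sum_v\mu_v\|v-\bar\mu\|^2=\sum_v\mu_v\|v-y\|^2-\|y-\bar\mu\|^2<r^2.
\]
In any Banach space, take $v$ of largest weight, so that $\mu_v\ge\frac1{k+1}$. Then either $\bar\mu=v$, or
\[
\|\bar\mu-v\|\le\sum_{u\ne v}\mu_u\|u-v\|<\frac{k}{k+1}\cdot2r\le\lambda r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cech}]
Let $r>b_\omega$, and let $K\subset\C_r(\X\subset\Y)$ be a finite subcomplex with $\dim K\le k$. Suppose we have a map $g$ from $K$ to a $k$-core $P\subset\Y$ with
\[
\|g(\mu)-\bar\mu\|\le w\qquad(\mu\in K).
\]
Take $O_v=P\cap B_{\lambda r+w}(v)$ and $L=\C_{\lambda r+w}(\X\subset\Y)$ in Lemma~\ref{lem:cover}. Hypothesis (a) is Lemma~\ref{lem:mass}, and (b) is the definition of $L$. So if such a $g$ exists for every $K$, then $(\star)$ gives $d_\omega\le\lambda r+w$. We produce $g$ in each case.

\begin{enumerate}[label=(\arabic*)]
\item The set $\cconv(\X)$ is compact. Write $Z_r=\cN_r(\X\subset\cconv(\X))$ and take $w>\TW_k(Z_{\lambda b_\omega}\subset\Y)$. For $r$ near $b_\omega$, Lemma~\ref{lem:ext} gives a map $f$ from $Z_{\lambda r}$ to a $k$-core that moves points by less than $w$. By Lemma~\ref{lem:mass}, $\bar\mu\in Z_{\lambda r}$. Put $g(\mu)=f(\bar\mu)$. The Alexandrov bound follows from $\TW_k\le\AW_{k-1}$.

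\item Take $w>\KW_k(\X\subset\Y)$ and a corresponding subspace $\Pi$. For each vertex $v$ choose $v'\in\Pi$ with $\|v-v'\|<w$. Put $g(\mu)=\sum_v\mu_v\,v'$, and let $P$ be a simplex in $\Pi$ containing all the $v'$.

\item Take $\delta>\TW_k^C(\X\subset\Y)$ and a corresponding retraction $f$. Put $g(\mu)=f(\bar\mu)$. Robustness allows $w=\delta+Cr$.
\end{enumerate}
Finally let $r\downarrow b_\omega$, and let $w$ (or $\delta$) decrease to the width.
\end{proof}

\subsection{Sharpness in Banach Spaces}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\Y=(\R^{k+1},\ell^\infty)$, with coordinates indexed by $0,\dots,k$. Balls are boxes, so $\C_r=\VR_{2r}$. Choose vectors $x_0,\dots,x_k$ with $x_i(i)=1$ and $|x_i(j)|\le c<1$ for $j\ne i$, and put $\X=\{\pm x_0,\dots,\pm x_k\}$. Antipodal points of $\X$ are at distance $2$, and all other distances are at most $1+c$. So for $\frac{1+c}2<r\le1$ the complex $\C_r$ is the boundary $S$ of the $(k+1)$-dimensional cross-polytope, and for $r>1$ it is a simplex. The fundamental class $\omega$ of the $k$-sphere $S$ therefore has
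\[
b_\omega\le\tfrac{1+c}{2},\qquad d_\omega=1.
\]

\emph{Treewidth and Kolmogorov width.} Take $x_i(j)=-1/k$ for $j\ne i$, so that $c=1/k$ and $d_\omega\ge\frac{2k}{k+1}b_\omega$. The set $\X$ lies in the $k$-dimensional subspace where the coordinates sum to zero, so $\KW_k=0$. Every set $\cN_a(\X\subset\conv(\X))$ is a finite union of polytopes in that subspace. It is thus a $k$-core, and its treewidth is zero. Hence no smaller factor is possible.

\emph{Robust treewidth.} Keep these points and use the $\ell^p$ norm, with $p$ finite and large. The complex $\C_1$ is still $S$: antipodal points are at distance at least $2$, and each facet of $S$ still lies in an open unit ball. The nearest-point projection onto the $k$-dimensional polytope $\conv(\X)$ is continuous, as the norm is strictly convex. It is $0$-robust, as the distance to a convex set is a convex function. So $\TW_k^0=0$, and (3) with $\lambda=1$ would give $d_\omega\le b_\omega$, which is impossible. Since $\X$ is finite, $b_\omega>0$, and we may rescale to have $b_\omega\ge1$ as in \cite[Corollary~3.24]{BCM25}.

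\emph{Alexandrov width.} Return to $\ell^\infty$ and take $x_i(j)=\cos\frac{\pi(i-j)}{k+1}$, so that $c=\cos\frac\pi{k+1}$. All the $x_i$ lie in the plane spanned by $(\cos\frac{\pi j}{k+1})_j$ and $(\sin\frac{\pi j}{k+1})_j$. Every set $\cN_a(\X\subset\conv(\X))$ is then a finite complex of dimension at most $2$. For $k\ge3$ its width $\AW_{k-1}$ is zero, although $d_\omega>b_\omega$.
\end{proof}

\begin{rmk}[The Gap in the Earlier Proof]
The proofs of Theorems 3.11 and 3.23 in~\cite{BCM25} assume that $\mu\mapsto\bar\mu$ sends a nerve of $r$-balls into the union of those balls. In the first example above, $\{x_0,\dots,x_k\}$ is a simplex as soon as $r>\frac{k+1}{2k}$. Its barycenter is the origin, which is at distance $1$ from every point of $\X$.
\end{rmk}

\section{Bounding Extinction Times}\label{sec:ext}

The \emph{convexity deficiency} is $\cdef(\X\subset\Y)=\sup_{y\in\conv(\X)}\dist(y,\X)$. Theorem~5.5 of~\cite{BCM25} states that it bounds all \v{C}ech death times. The Covering Lemma proves this whenever $\lambda=1$.

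\begin{thm}[Bounding \v{C}ech Extinction]
With $\X$, $\Y$, $k$ and $\omega$ as in Theorem~\ref{thm:cech},
\[
d_\omega\le\max\{\lambda b_\omega,\ \cdef(\X\subset\Y)\}.
\]
In particular, $d_\omega\le\cdef(\X\subset\Y)$ if $\lambda=1$.
\end{thm}

\begin{proof}
Take $r>b_\omega$ and $t>\max\{\lambda r,\cdef(\X\subset\Y)\}$. Let $K\subset\C_r$ be finite with $\dim K\le k$, and let $P$ be the convex hull of its vertices. By compactness, $P$ is covered by the sets $O_v=P\cap B_t(v)$ with $v$ in a finite set $V\subset\X$, which we take to contain the vertices of $K$. By Lemmas~\ref{lem:cover} and~\ref{lem:mass} with $g(\mu)=\bar\mu$, the inclusion $K\hookrightarrow\C_t$ factors up to homotopy through the convex set $P$. So $d_\omega\le t$ by $(\star)$. The last claim follows from $b_\omega<d_\omega$.
\end{proof}

In general Banach spaces, no fixed multiple of $\cdef$ bounds the death times.

\begin{ex}[Late Extinction]
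Let $k\ge2$. In $(\R^{k+1},\ell^\infty)$ take $x_i(i)=1$ and $x_i(j)=-1/k$ for $j\ne i$. Put $Q=\conv\{\pm x_0,\dots,\pm x_k\}$, $\epsilon=2/k$, and
\[
\X=\{x_0,\dots,x_k\}\cup\{y\in Q: y(j)\le-\epsilon\text{ for some }j\}.
\]
This compact set contains each $-x_i$, so $\conv(\X)=Q$. The coordinates of any $y\in Q$ sum to zero, so $y(j)\le0$ for some $j$. Then $(1-\epsilon)y-\epsilon x_j$ lies in $\X$ and is within $2\epsilon$ of $y$. Thus $\cdef(\X\subset\Y)\le4/k$.

For $r=\frac{1+\epsilon}2$, the complex $\C_r$ contains the sphere $S$ of Section~\ref{sec:sharp}. Its facet $\{x_0,\dots,x_k\}$ is a maximal simplex of $\C_r$, because any other point of $\X$ is at distance at least $1+\epsilon=2r$ from some $x_j$. So the fundamental cycle of $S$ does not bound in $\C_r$, and its death time exceeds $\frac12$.
\end{ex}

\section{Final Remarks}

\paragraph*{Coefficients.} The proof of Theorem~\ref{thm:vr} factors the inclusion of $K$, up to homotopy, through a complex of dimension less than $k$. It therefore works with coefficients in any abelian group.

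\paragraph*{Ambient Neighborhoods.} The factor $\lambda$ is the price of staying in the convex hull. If $\Y$ is finite-dimensional, with any norm, then
\[
d_\omega-b_\omega\le\TW_k\big(\cN_{b_\omega}(\X\subset\Y)\subset\Y\big).
\]
To see this, repeat the proof of Theorem~\ref{thm:cech}(1) with $\lambda=1$ and with the compact set $\cN_{b_\omega+1}(\X\subset\Y)$ in place of $\cconv(\X)$. Replace $\mu\mapsto\bar\mu$ by the piecewise affine map of Section~\ref{sec:vr}, taking $c_\sigma$ to be the center of an open $r$-ball that contains $\sigma$.

\paragraph*{Constants.} We have not determined the best factor in the Alexandrov bound or in the robust treewidth bound for general Banach spaces.

\end{document}
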